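\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\obeta}{\overline{\beta}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}

\title[The Tjurina number of two equisingular branches]{The Tjurina number of two equisingular plane branches by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the formula of Almir\'on and Hernandes for the Tjurina number of two equisingular plane branches with high intersection multiplicity. The same computation proves their conjecture on the boundary case.
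\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced germ of complex plane curve $C$ with equation $f=0$. Its Tjurina number
\[
\tau(C)=\dim_{\CC}\frac{\CC\{x,y\}}{(f,f_x,f_y)}
\]
usually varies as $C$ runs through an equisingularity class, and few classes with moduli are known in which it does not.
\medskip

For a branch with semigroup of values $\langle\obeta_0,\dots,\obeta_g\rangle$, put $n_g=\gcd(\obeta_0,\dots,\obeta_{g-1})$. When $n_g=2$ the Tjurina number is constant, by work of Luengo and Pfister \cite{LP} for $g=2$ and of Abreu and Hernandes \cite{AbH} in general. Almir\'on and Hernandes \cite[Theorem 4.1]{AH} found a reducible family: if two branches $C_1,C_2$ have the same semigroup, with conductor $c$, and their intersection multiplicity satisfies $I>n_g\obeta_g$, then
\begin{equation}\label{eq:main}
\tau(C_1\cup C_2)=2I+c-1.
\end{equation}
Their proof, the only one we know, studies the set $\Lambda\subset\mathbb N^2$ of values of K\"ahler differentials. They extend Berger's formula for $\mu-\tau$ to reducible curves and determine the infinite fibers and the conductor of $\Lambda$. This relies on the colength formulas of \cite{DA,GH,HH}, on Pol's duality for logarithmic residues \cite{Pol}, on expansions in semiroots, and on the description of logarithmic forms in \cite{AbH}.
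\medskip

The purpose of this paper is to prove \eqref{eq:main} without these results, using only textbook facts on Puiseux series. In Section \ref{sec:param} the chain rule reduces the problem to finding the cokernel of the map that pulls back $1$-forms to the two branches. In Section \ref{sec:interp} we write forms by Lagrange interpolation at the roots of the equation of $C_1$. The pull-back then becomes a triangular $2\times2$ matrix of operators on $\CC\{t\}$, and for $I>n_g\obeta_g$ each diagonal entry raises all orders by a fixed amount. In Section \ref{sec:formula} we read off \eqref{eq:main} (Theorem \ref{thm:main}). We never have to decide which forms vanish on a branch, so no analytic invariant of $C_1$ or $C_2$ enters the count.
\medskip

Two of the ideas come from earlier work. Brian\c{c}on, Maisonobe and Torrelli \cite{BMT} used the Lagrange basis to study division by the Jacobian ideal, and our operator $T$ is an analogue, for two branches, of their ``magic matrix''. Abreu and Hernandes \cite[Section 3]{AbH} reduced forms by Weierstrass division and evaluated the leading terms given by that matrix as sums over roots of unity; their result is one of the inputs of \cite{AH}. The simplification here comes from evaluating the interpolation formula directly on the second branch, for forms that need not be logarithmic, and from counting codimensions instead of values.
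\medskip

We finish with an application that is not needed for \eqref{eq:main}. For singular branches with $I=n_g\obeta_g$ we show that the minimal Tjurina number in the equisingularity class is $2I+c$ (Theorem \ref{thm:boundary}), as conjectured in \cite[Conjecture 4.6]{AH}.

\section{Parametrizations and the Jacobian ideal}\label{sec:param}

Throughout, $C=C_1\cup C_2$, where $C_1\neq C_2$ are branches with the same semigroup $\langle\obeta_0,\dots,\obeta_g\rangle$, of conductor $c$, and with intersection multiplicity $I$. We write $n=\obeta_0$ for the multiplicity of each branch and $n=\beta_0<\beta_1<\dots<\beta_g$ for the characteristic exponents. Smooth branches are allowed, with $g=0$ and $n_0=1$. Dimensions and codimensions are taken over $\CC$.

Put $V=\CC\{t\}$ and $x=t^n$, so that $V$ is a free $\CC\{x\}$-module with basis $1,t,\dots,t^{n-1}$. The group $G$ of $n$-th roots of unity acts on $V$ by $t\mapsto\zeta t$, with invariants $\CC\{x\}$. We write $\ord$ for the order in $t$. A prime denotes the derivation $\dd/\dd x=(nt^{n-1})^{-1}\dd/\dd t$, which commutes with $G$.

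Choose coordinates such that $x=0$ is tangent to neither branch. Then $C_i$ has a parametrization $\varphi_i(t)=(t^n,y_i(t))$ with $\ord y_i\geq n$, so $y_i'\in V$, and an equation
\[
f_i=\prod_{\zeta\in G}\bigl(y-y_i(\zeta t)\bigr)\in\CC\{x\}[y].
\]
Its local ring $\OO_i\subseteq V$ is the image of $\varphi_i^*\colon h\mapsto h(t^n,y_i(t))$. We use the following classical facts (see \cite{Hef,Zar}):
\begin{gather}
\dim V/\OO_i=c/2,\qquad \ord\varphi_1^*(f_2)=\ord\varphi_2^*(f_1)=I,\label{eq:classical1}\\
\kappa:=\ord\varphi_i^*(\partial_yf_i)=c+n-1=n_g\obeta_g-\beta_g.\label{eq:classical2}
\end{gather}
Finally, let $b_\zeta=\ord(y_1(t)-y_1(\zeta t))$, so $b_1=\infty$. For $\zeta\neq1$ this is the first characteristic exponent $\beta_j$ with $\zeta^{\beta_j}\neq1$. Since $\varphi_1^*(\partial_yf_1)=\prod_{\zeta\neq1}(y_1(t)-y_1(\zeta t))$, we have
\begin{equation}\label{eq:b}
\{b_\zeta:\zeta\neq1\}=\{\beta_1,\dots,\beta_g\},\qquad\sum_{\zeta\neq1}b_\zeta=\kappa.
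\end{equation}

\subsection{Reduction to differentials}

Let $\Omega^1=\CC\{x,y\}\dd x+\CC\{x,y\}\dd y$. Pulling back a form to both branches and dividing by $\dd x$ gives the $\CC\{x\}$-linear map
\[
\Psi\colon\Omega^1\to V^2,\qquad
A\,\dd x+B\,\dd y\mapsto\bigl(\varphi_1^*A+y_1'\,\varphi_1^*B,\ \varphi_2^*A+y_2'\,\varphi_2^*B\bigr).
\]
The next lemma is the usual comparison of differentials with the Jacobian ideal (cf.\ \cite[Proposition 3.31]{Pol}).

\begin{lemma}\label{lem:tau}
We have $\tau(C)=I+c+2n-2+\dim V^2/\Psi(\Omega^1)$.
\end{lemma}

\begin{proof}
Let $f=f_1f_2$, and embed $\OO=\CC\{x,y\}/(f)$ in $V^2$ by $(\varphi_1^*,\varphi_2^*)$. Since $(\OO_1\times\OO_2)/\OO\cong\CC\{x,y\}/(f_1,f_2)$, we get $\dim V^2/\OO=I+c$.

By the chain rule, $\varphi_i^*f_x=-y_i'\,\varphi_i^*f_y$. Hence the ideal $J=(f_x,f_y)\OO$ equals $f_y\Psi(\Omega^1)$. Both components of $f_y\in V^2$ have order $I+\kappa$, so
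\[
\dim V^2/J=2(I+\kappa)+\dim V^2/\Psi(\Omega^1).
\]
Subtracting $I+c$ gives $\dim\OO/J=\tau(C)$, and $\kappa=c+n-1$.
\end{proof}

\section{Interpolation of differentials}\label{sec:interp}

Let $P\subset\CC\{x\}[y]$ be the module of polynomials of degree less than $n$ in $y$, and let $\Omega_P=P\,\dd x+P\,\dd y$. By Weierstrass division, $\varphi_1^*\colon P\to\OO_1$ is bijective and $\Omega^1=\Omega_P+f_1\Omega^1$. Therefore
\begin{equation}\label{eq:division}
\Psi(\Omega^1)\subseteq\Psi(\Omega_P)+(0\times t^IV).
\end{equation}

For $\rho\in V$ consider the Lagrange polynomial
\[
[\rho]=\sum_{\zeta\in G}\rho(\zeta t)\,\frac{f_1}{y-y_1(\zeta t)}\in V[y].
\]
It is $G$-invariant and has degree less than $n$, so it lies in $P$. At $y=y_1(t)$ only the term $\zeta=1$ survives, so
\[
\varphi_1^*[\rho]=D\rho,\qquad\text{where } D=\varphi_1^*(\partial_yf_1)\text{ has order }\kappa.
\]
Thus the bijection $P\to\OO_1$ carries $Q=\{[\rho]:\rho\in V\}$ onto $t^\kappa V$. It follows that $x^\kappa P\subseteq Q$ and $\dim P/Q=\kappa-c/2$. For $\Omega_Q=Q\,\dd x+Q\,\dd y$ this gives
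\begin{equation}\label{eq:PQ}
x^\kappa\Omega_P\subseteq\Omega_Q,\qquad\dim\Omega_P/\Omega_Q=2\kappa-c.
\end{equation}

Since $y_1'\in V$, the elements of $\Omega_Q$ are exactly the forms
\[
\omega_{\sigma,\rho}=[\sigma-\rho y_1']\,\dd x+[\rho]\,\dd y
=[\sigma]\,\dd x+f_1\sum_{\zeta\in G}\rho(\zeta t)\,\frac{\dd y-y_1'(\zeta t)\,\dd x}{y-y_1(\zeta t)}
\]
with $\sigma,\rho\in V$. Pulling back the first expression to $C_1$ and the second to $C_2$, we obtain the triangular formula
\begin{equation}\label{eq:triangular}
\Psi(\omega_{\sigma,\rho})=\bigl(D\sigma,\ \varphi_2^*[\sigma]+T\rho\bigr),
\end{equation}
where $T\colon V\to V$ is the $\CC\{x\}$-linear map
\begin{equation}\label{eq:T}
T\rho=\varphi_2^*(f_1)\sum_{\zeta\in G}\rho(\zeta t)\,\frac{u_\zeta'}{u_\zeta},
\qquad u_\zeta=y_2(t)-y_1(\zeta t).
\end{equation}

\begin{lemma}\label{lem:count}
If $T$ is injective, then
\[
\dim V^2/\Psi(\Omega_P)=\dim V/T(V)-n+1.
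\]
\end{lemma}

\begin{proof}
By \eqref{eq:triangular}, $\Psi(\Omega_Q)$ projects onto $t^\kappa V$ in the first factor and meets $0\times V$ in $0\times T(V)$. Its codimension is therefore $\kappa+\dim V/T(V)$. The same formula shows that $\Psi$ is injective on $\Omega_Q$, and hence on $\Omega_P$, because $x^\kappa\Omega_P\subseteq\Omega_Q$. So, by \eqref{eq:PQ}, passing from $\Psi(\Omega_Q)$ to $\Psi(\Omega_P)$ lowers the codimension by exactly $2\kappa-c=\kappa+n-1$.
\end{proof}

\subsection{The case of high intersection multiplicity}

The hypothesis on $I$ is needed only for the following statement.

\begin{proposition}\label{prop:T}
If $I>n_g\obeta_g$, then $T$ is injective and $T(V)=t^{I-n}V$.
\end{proposition}

\begin{proof}
Put $k_\zeta=\ord u_\zeta$. Then $u_\zeta'/u_\zeta=(k_\zeta/n)t^{-n}+\cdots$ and $\varphi_2^*(f_1)=\prod_\zeta u_\zeta=at^I+\cdots$ with $a\neq0$, where the dots are terms of higher order. Hence, for $m\geq0$,
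\begin{equation}\label{eq:leading}
T(t^m+\cdots)=\frac{a\lambda_m}{n}\,t^{I-n+m}+\cdots,\qquad\lambda_m=\sum_{\zeta\in G}k_\zeta\,\zeta^m.
\end{equation}
It suffices to prove that no $\lambda_m$ vanishes. Indeed, $T$ then raises every order by exactly $I-n$. So it is injective, and $T(1),\dots,T(t^{n-1})$ generate the $\CC\{x\}$-module $t^{I-n}V$ by Nakayama's lemma.

Replacing $y_2(t)$ by a conjugate translates the indices of the $k_\zeta$ and multiplies each $\lambda_m$ by a root of unity. We may thus assume that $k_1$ is the largest of the $k_\zeta$. From this and $u_\zeta=u_1+(y_1(t)-y_1(\zeta t))$ we get $k_\zeta=\min\{k_1,b_\zeta\}$. Consequently
\[
I=k_1+\sum_{\zeta\neq1}\min\{k_1,b_\zeta\}.
\]
The right side is strictly increasing in $k_1$. At $k_1=\beta_g$ it equals $\beta_g+\kappa=n_g\obeta_g$, by \eqref{eq:b} and \eqref{eq:classical2}. Therefore
\begin{equation}\label{eq:contact}
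I>n_g\obeta_g\iff k_1>\beta_g.
\end{equation}

The set $G_j=\{\zeta\in G:b_\zeta\geq j\}$ is the stabilizer of $y_1$ modulo $t^j$, so it is a subgroup of $G$. Since $k_\zeta$ is the number of $j\in\{1,\dots,k_1\}$ with $\zeta\in G_j$, we have
\begin{equation}\label{eq:characters}
\lambda_m=\sum_{j=1}^{k_1}\ \sum_{\zeta\in G_j}\zeta^m.
\end{equation}
Each inner sum is the sum of a character over a group, so it is $0$ or $\sharp G_j$. As $k_1>\beta_g$, the group $G_{k_1}$ is trivial and contributes $1$. Hence $\lambda_m\geq1$.
\end{proof}

\begin{rem}
In the language of \cite{AH}, the form $\omega_{0,\rho}/f_1$ is logarithmic along $C_1$ with residue $\rho$. The non-vanishing of $\lambda_m$ corresponds to that of the leading coefficient computed in \cite[Proposition 3.6]{AH} from \cite[Proposition 3.7]{AbH}.
\end{rem}

\section{The formula for two branches}\label{sec:formula}

We can now prove the theorem of Almir\'on and Hernandes.

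\begin{theorem}\label{thm:main}
Let $C_1\neq C_2$ be plane branches with the same semigroup $\langle\obeta_0,\dots,\obeta_g\rangle$, of conductor $c$. If their intersection multiplicity satisfies $I>n_g\obeta_g$, then
\[
\tau(C_1\cup C_2)=2I+c-1.
\]
Consequently, all curves equisingular to $C_1\cup C_2$ have the same Tjurina number.
\end{theorem}

\begin{proof}
By \eqref{eq:triangular} with $\sigma=0$ and Proposition \ref{prop:T}, the module $\Psi(\Omega_P)$ contains $0\times t^{I-n}V$, and so it contains $0\times t^IV$. Hence $\Psi(\Omega^1)=\Psi(\Omega_P)$ by \eqref{eq:division}. By Lemma \ref{lem:count} this module has codimension $I-2n+1$ in $V^2$, and Lemma \ref{lem:tau} gives
\[
\tau(C)=(I+c+2n-2)+(I-2n+1)=2I+c-1.
\]
The last assertion holds because $I$ and the semigroups of the branches are equisingularity invariants.
\end{proof}

\begin{ex}
Take the cusps given by $x=t^2$, $y_1=t^3$ and $y_2=t^3+t^k$ with $k\geq3$. Here $c=2$, $n_g\obeta_g=6$, $I=k+3$ and $\lambda_m=k+3(-1)^m$. For $k>3$ no $\lambda_m$ vanishes and $\tau=2k+7$. For $k=3$, that is, for $I=n_g\obeta_g$, we have $\lambda_m=0$ whenever $m$ is odd.
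\end{ex}

\subsection{Remarks on lower intersection multiplicities}

Formula \eqref{eq:triangular} holds for every $I$. We use it to show that, for singular branches, the hypothesis of Theorem \ref{thm:main} is necessary, and to prove \cite[Conjecture 4.6]{AH}. As noted in \cite{AH}, the case $g=1$ of the conjecture follows from the work of Brian\c{c}on, Granger and Maisonobe \cite{BGM}.

\begin{theorem}\label{thm:boundary}
Suppose that $n>1$ and $I\leq n_g\obeta_g$. Then $\tau(C)\geq2I+c$. If $I=n_g\obeta_g$, then equality holds for some curve equisingular to $C$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tau}, we must compare $\dim V^2/\Psi(\Omega^1)$ with $I-2n+2$.

Choose $y_2$ so that $k_1$ is the largest of the $k_\zeta$. The relations \eqref{eq:leading}--\eqref{eq:characters} were obtained with no assumption on $I$. Now $k_1\leq\beta_g$, so all the groups in \eqref{eq:characters} are nontrivial by \eqref{eq:b}. The character $\zeta\mapsto\zeta^{n-1}$ is injective, so $\lambda_{n-1}=0$. By \eqref{eq:leading}, $T(t^{n-1}V)\subseteq t^IV$, and thus $T(V)+t^IV$ has codimension at least $I-n+1$ in $V$. By \eqref{eq:triangular}, $\Psi(\Omega_Q)+(0\times t^IV)$ has codimension at least $\kappa+I-n+1$ in $V^2$. Replacing $\Omega_Q$ by $\Omega_P$ lowers the codimension by at most $2\kappa-c=\kappa+n-1$. So \eqref{eq:division} gives $\dim V^2/\Psi(\Omega^1)\geq I-2n+2$.
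\medskip

For the second assertion take, for small $s\neq0$, the branches given by
\[
y_1=\sum_{j=1}^gs^jt^{\beta_j},\qquad y_2=y_1+s^{g+1}t^{\beta_g}\exp(t).
\]
Both have characteristic exponents $\beta_0,\dots,\beta_g$. We have $u_1=s^{g+1}t^{\beta_g}\exp(t)$, and if $b_\zeta=\beta_j$, then
\[
u_\zeta=s^jt^{\beta_j}\bigl(1-\zeta^{\beta_j}+s\,h_\zeta\bigr)\qquad\text{with }h_\zeta\in\CC\{s,t\}.
\]
Hence the intersection multiplicity is $\beta_g+\kappa=n_g\obeta_g$. The curve is then equisingular to $C$, since the semigroups of the branches and their intersection multiplicity determine the class.

Write $T=(\varphi_2^*(f_1)/nx)\,L_s$, where
\[
L_s\rho=\sum_{\zeta\in G}\rho(\zeta t)\,\frac{t\,\partial_tu_\zeta}{u_\zeta}.
\]
Each quotient $t\,\partial_tu_\zeta/u_\zeta$ lies in $\CC\{s,t\}$. At $s=0$ it equals $b_\zeta$ if $\zeta\neq1$, and $\beta_g+t$ if $\zeta=1$. So the matrix of $L_s$ in the basis $1,\dots,t^{n-1}$ has entries in $\CC\{s,x\}$, and
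\[
L_0(t^m)=\lambda_mt^m+t^{m+1},\qquad\det L_0=\lambda_0\cdots\lambda_{n-1}+(-1)^{n-1}x.
\]
The coefficient of $x$ in $\det L_s$ remains nonzero for small $s$. Then $L_s$ is injective and $\dim V/L_s(V)=\ord_x\det L_s\leq1$. Thus $T$ is injective and $\dim V/T(V)\leq I-n+1$. By Lemma \ref{lem:count},
\[
\dim V^2/\Psi(\Omega^1)\leq\dim V^2/\Psi(\Omega_P)\leq I-2n+2.\qedhere
\]
\end{proof}

\end{document}
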